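\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\p{\mathbb P}
\def\Q{\mathcal Q}
\def\B{\mathcal B}
\def\D{\mathcal D}
\def\dd{\,{\rm d}}
\def\ii{{\rm i}}
\def\re{\operatorname{Re}}
\def\Hdiv{H_{\rm div}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Hypothesis}{Assumption}[section]
\newtheorem{Problem}{Problem}
\theoremstyle{definition}
\newtheorem{Example}{Example}[section]
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title{\textbf{Damped Euler Equations with Pseudo-differential Noise:\\ Energy Condensation and the Dual Cascade in Two Dimensions}}
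\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the small-dissipation limit of the invariant measure of the randomly forced 2-D Euler equations on the torus, with Ekman damping or viscosity, in the presence of a linear skew-adjoint Fourier multiplier noise of high order. This noise does not change the modulus of any Fourier coefficient. It can be driven by a single Brownian motion, with an intensity equal to any prescribed power of the damping coefficient. It can also be confined to wavenumbers that tend to infinity.

We prove that all the energy condenses on the lowest Fourier shell, wherever the force injects it. The limit measure is explicit: it is rotation invariant on the first eigenspace of the Stokes operator, and its energy has a Gamma law. The other modes obey the energy--enstrophy equipartition law at its critical value. The mean fluxes of energy and enstrophy converge to those of Kraichnan's dual cascade. The proof uses no closure, no ergodic hypothesis and no smallness of the nonlinearity.
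\end{abstract}

\noindent\textbf{2020 AMS subject Classification:} Primary: 60H15, 76F55; Secondary: 35Q31, 35Q30, 37L40.

\noindent\textbf{Keywords:} Damped Euler equations; Pseudo-differential noise; Invariant probability measure; Inviscid limit; Inverse cascade; Condensation; Entropy production.

\tableofcontents

\section{Introduction: Overview of Main Results}

This paper is concerned with the statistics of a randomly stirred fluid on $\T^2\triangleq(\R/2\pi\Z)^2$ when the dissipation is weak. We consider mean-zero solutions of
\begin{equation}\label{SE}
\left\{\begin{aligned}
&{\rm d}u+\big[(u\cdot\nabla)u+\gamma Au\big]\dd t+\nabla{\rm d}P=\sum_j\Q_ju\circ{\rm d}W_j+\sqrt\gamma\dd\zeta,\\
&{\rm div}\,u=0,
\end{aligned}\right.
\end{equation}
where $\gamma\in(0,1]$ and $A\triangleq(1-\varsigma)\mathbf I-\varsigma\Delta$ with $\varsigma\in[0,1]$. The choice $\varsigma=0$ gives the Euler equations with Ekman damping, and $\varsigma=1$ gives the Navier--Stokes equations. The force $\zeta$ is a spatially homogeneous Wiener process, and the factor $\sqrt\gamma$ keeps the energy of order one. The $W_j$ are independent real Brownian motions and the $\Q_j$ are skew-adjoint scalar Fourier multipliers.

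Karlsen, Tang and Wang \cite{KTW} studied the damped Euler equations with such pseudo-differential noise and a multiplicative It\^o force. They constructed invariant measures, and identified them in a strongly dissipative regime, where the only one is the point mass at zero. With an additive force the invariant measure is not trivial, and it is expected to describe two-dimensional turbulence. The basic prediction about it is due to Kraichnan \cite{Kr}. Energy should flow towards large scales and enstrophy towards small scales, and in a finite box the energy should accumulate in the lowest modes, in analogy with Bose--Einstein condensation. Such condensates are observed in simulations \cite{CCKL,BS}. This leads to the following question.

\begin{Problem}\label{Problem}
Identify the limit of the invariant measures of \eqref{SE} as $\gamma\to0$. In particular, decide whether energy injected at small scales ends up at the largest scale.
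\end{Problem}

We solve Problem \ref{Problem} for multipliers of high order that satisfy a non-resonance condition. The results, stated in Theorem \ref{Thm}, are the following.

\smallskip
$\bullet$ The invariant measure concentrates on the first Fourier shell $|k|=1$. It converges to an explicit law, which depends on the force only through two numbers and does not depend on $\Q_j$ or on $\varsigma$.

$\bullet$ The energy left in the other modes is shared in proportion to $(|k|^2-1)^{-1}$, with the joint statistics of Kraichnan's absolute equilibrium.

$\bullet$ In the limit, the nonlinear term carries all the injected energy to the first shell. It carries all the injected enstrophy, except for the part dissipated in the condensate, beyond every fixed wavenumber.

\subsection{Noise Structure}

The Stratonovich term in \eqref{SE} rotates the phase of each Fourier coefficient and preserves its modulus. If the nonlinear term is deleted, the energy therefore stays in the modes where it is injected, whatever the $\Q_j$ are. Every transfer between modes is made by $(u\cdot\nabla)u$.

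The noise can be extremely weak. For any $\theta>0$ we may use one Brownian motion and an operator of size $\gamma^{\theta/2}$, provided that its order is large in terms of $\theta$ (Example \ref{Ex-single}). For $\theta>1$, each fixed mode then feels the noise less than it feels the damping. We may also let the noise vanish identically below a wavenumber that tends to infinity (Example \ref{Ex-subgrid}). In both cases the formal limit of \eqref{SE} is the deterministic Euler system.

\subsection{The Condensate for a Fixed Force and a Fixed Noise}

The following special case is the easiest to state. Fix a force $\zeta$ whose Fourier amplitudes lie between $c|k|^{-m}$ and $C|k|^{-3}$ for some $m\ge3$. Fix a real constant-coefficient differential operator $\Q$, homogeneous of odd order $r\ge r_0(m)$, outside a Lebesgue null set of coefficients. Then, for every $\Gamma>0$, the system
\begin{equation}\label{SE-fixed}
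{\rm d}u+\big[(u\cdot\nabla)u+\Gamma u\big]\dd t+\nabla{\rm d}P=\Q u\circ{\rm d}W+{\rm d}\zeta,\qquad{\rm div}\,u=0,
\end{equation}
has a unique invariant measure. Under this measure, as $\Gamma\to0$, the field $\sqrt\Gamma\,u$ converges in law to
\begin{equation}\label{condensate}
U(x)\triangleq\sqrt{2\mathcal E}\,\big(\xi_1\sin x_2+\xi_2\cos x_2,\ \xi_3\sin x_1+\xi_4\cos x_1\big).
\end{equation}
Here $\xi$ is uniform on the unit sphere of $\R^4$, and $\mathcal E$ is an independent Gamma variable specified in Theorem \ref{Thm}. The operator $\Q$ belongs to the class $\mathbb B^r$ of \cite{KTW}.

\subsection{Outline of the paper}

Section \ref{Sec-ideas} explains the method and discusses earlier work. Section \ref{Sec-notation} fixes the notation. Section \ref{Sec-results} contains the assumptions, two examples and the main theorem, which is proved in Section \ref{Sec-proof}. Section \ref{Sec-open} describes what remains open. Well-posedness and unique ergodicity for fixed $\gamma$ are proved in Appendix \ref{Sec-app}.

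\section{Challenges, Novel Ideas, and Related Work}\label{Sec-ideas}

$\bullet$ \textbf{\textit{Selection among invariant measures.}}
A limit of invariant measures of \eqref{SE} is stationary for the equation without force and dissipation. This says little, because shear flows and flows supported on one Fourier shell are steady Euler flows, and the noise preserves both classes. The limit measure turns out to live on such flows. The first shell can therefore be singled out only by studying modes whose amplitudes tend to zero with $\gamma$.

\smallskip
$\bullet$ \textbf{\textit{Entropy production in infinite dimensions.}}
For a Galerkin truncation, the entropy produced by the noise equals the rate at which the damping contracts volume. This rate is $\gamma$ times the trace of $A$, and it diverges with the truncation. We show that the modes beyond a wavenumber $N$, a small power of $1/\gamma$, have almost exactly their linear variance. By the Cram\'er--Rao inequality they then cancel their own share of the trace. What remains is a bound of order $\gamma N^4$, uniform in the truncation (Lemma \ref{Lem-entropy}). It has two consequences: the phases at high wavenumbers are very nearly random, and the amplitudes there are rarely smaller than a fixed power of $1/N$.

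\smallskip
$\bullet$ \textbf{\textit{From small scales to large scales.}}
Random phases force each triad with two long legs to be in approximate detailed balance on its own (Lemma \ref{Lem-triad}). The balance relation is linear in the vector of exchanged energies, so these relations can be added. Four triads arranged around a parallelogram combine into an exchange between two given low modes and one high mode (Lemma \ref{Lem-span}). Thus every exchange among low modes that conserves energy and enstrophy is balanced, even when the noise does not act on these modes. The errors are much smaller than the amplitudes, so the relations retain their content although the amplitudes vanish. Condensation follows because infinitely many modes compete for a finite amount of enstrophy.

\smallskip
$\bullet$ \textbf{\textit{Significance of the Results.}}
For the damped Euler equations with an additive force, invariant measures were constructed in \cite{BF}, and mixing for large damping was proved in \cite{BFZ}. For $\Q_j=0$ and $\varsigma=1$, the limit $\gamma\to0$ was introduced by Kuksin \cite{Ku}; see also \cite[Chapter 5]{KS}. Its limit points are invariant under the Euler flow and are carried by bounded vorticities \cite{GSV}, but they have not been identified. The flux laws of the dual cascade were derived in \cite{BCPW} under unproved hypotheses on the stationary solutions. In the deterministic setting, \cite{EHS} proves relaxation to steady states when all but finitely many modes are damped.

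The closest earlier work that we know is that of Sznitman and Widmayer \cite{SW}. They add to a finite-dimensional Galerkin system a random stirring that conserves energy and enstrophy, identify the inviscid limit of these two quantities, and obtain condensation bounds. Ergodicity of a randomized Galerkin Euler system is proved in \cite{AMM}. Here the equation is not truncated,  and the noise is linear and exchanges no energy. As far as we know, Theorem \ref{Thm} is the first proof of complete condensation and of the dual cascade for a fluid equation in which only the Euler nonlinearity transfers energy.

Several ideas are borrowed. Deducing local equilibrium from small entropy production goes back to \cite{GPV}. Using a conservative noise in place of an ergodic hypothesis goes back to \cite{OVY,FFL}. Fisher information bounds of the type \eqref{Fisher} for weakly damped Galerkin systems are used in \cite{BBPS}. The gain from non-resonant triads is a stochastic form of the normal form argument in \cite{BIT}; compare \cite{CG}. Appendix \ref{Sec-app} uses the asymptotic coupling method \cite{HMS,GMR}.

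\section{Notation and Background}\label{Sec-notation}

\subsection{Function Spaces and Related Notation}

The torus carries the normalized Lebesgue measure, and $\|\cdot\|$ is the $L^2$ norm. The space of mean-zero divergence-free fields in $H^s$ is denoted by $\Hdiv^s$. With $\Z^2_0\triangleq\Z^2\setminus\{0\}$ and $k^\perp\triangleq(-k_2,k_1)$, we write
\[
u=\sum_{k\in\Z^2_0}u_k\,\frac{-\ii k^\perp}{|k|}\,{\rm e}^{\ii k\cdot x},\qquad u_{-k}=\overline{u_k},\qquad n_k\triangleq|u_k|^2.
\]
The energy and the enstrophy are $E\triangleq\sum_{\Z_0^2}n_k$ and $Z\triangleq\sum_{\Z_0^2}|k|^2n_k$. A \emph{mode} is a pair $\pm k$, which we denote by either of its elements. The symbol $\sum'$ stands for a sum over modes. We set $e_1\triangleq(1,0)$ and $e_2\triangleq(0,1)$.

The symbol of $A$ is $a_k\triangleq1-\varsigma+\varsigma|k|^2\in[1,|k|^2]$. The symbol of $\Q_j$ is $\ii\varphi_j(k)$, where $\varphi=(\varphi_j)_j:\Z_0^2\to\ell^2$ is real and odd. The coefficients of $\zeta$ are $\sigma_k\beta_k$ with $\sigma_k=\sigma_{-k}$. The $\beta_k=\overline{\beta_{-k}}$ are complex Brownian motions with $\E|\beta_k(t)|^2=t$, independent for different modes and independent of $W=(W_j)_j$.

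We fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$.

\subsection{Triads}

A \emph{triad} is a set $\tau=\{k,p,q\}\subset\Z^2_0$ with $k+p+q=0$ and $p\times q\ne0$. Its elements, called legs, are pairwise non-parallel. We define
\begin{equation}\label{triad}
|\tau|\triangleq\max\{|k|,|p|,|q|\},\qquad z_\tau\triangleq u_ku_pu_q,\qquad\Omega_\tau\triangleq\varphi(k)+\varphi(p)+\varphi(q),
\end{equation}
and
\begin{equation}\label{ck}
c_k^\tau\triangleq\frac{p\times q}{|k||p||q|}\,\big(|p|^2-|q|^2\big).
\end{equation}
Since $|p\times q|\le|k|\min\{|p|,|q|\}$ and $\big||p|-|q|\big|\le|k|$, we have $|c_k^\tau|\le2|k|$. In these variables \eqref{SE} reads
\begin{equation}\label{SE-k}
{\rm d}u_k=\big[B_k(u)-\gamma a_ku_k\big]\dd t+\ii u_k\sum_j\varphi_j(k)\circ{\rm d}W_j+\sqrt\gamma\,\sigma_k\dd\beta_k,
\end{equation}
where
\begin{equation}\label{Bk}
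B_k(u)\triangleq\sum_{\tau=\{k,p,q\}}c_k^\tau\,\overline{u_p}\,\overline{u_q},\qquad|B_k(u)|\le|k|\,\|u\|^2.
\end{equation}
Let $\B$ denote differentiation along the vector field $B$. Then
\begin{equation}\label{Bn}
\B n_k=2\sum_{\tau\ni k}c_k^\tau\re z_\tau.
\end{equation}

A finitely supported real function $v$ on the set of modes is called \emph{conservative} if
\[
{\sum}'v_k={\sum}'|k|^2v_k=0.
\]
For such $v$ we put $D_v\triangleq\sum'v_k\,\partial/\partial n_k$. The vector $c^\tau$ with the three entries \eqref{ck} is conservative, because the prefactor in \eqref{ck} is invariant under cyclic permutations. We write $D_\tau$ for $D_{c^\tau}$. Two elementary facts will be used more than once.
\begin{enumerate}[label={\bf(F\arabic*)}]
\item\label{F1} A conservative vector supported on two modes of different lengths is zero.
\item\label{F2} If $\tau\ne\tau'$, then there is $k\in\tau\setminus\tau'$ with $|k|\ge|\tau|/2$. Indeed, $\tau$ has two legs of at least this length, and two legs determine a triad.
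\end{enumerate}

\section{The Small-Dissipation Limit}\label{Sec-results}

\subsection{Assumptions and Target Model}

The parameters $\varphi$, $\sigma_k$ and $\varsigma$ are allowed to depend on $\gamma$.

\begin{Hypothesis}\label{Hypo}
There are constants $m\ge3$, $r\ge\rho\ge100m$ and $C_0\ge1$, and for each $\gamma\in(0,1]$ a number $M$ with $1\le M\le C_0\gamma^{-1/(100m)}$, such that the following conditions hold.
\begin{enumerate}[label={\bf(A\arabic*)}]
\item\label{A1} \textbf{Separation of triads.} We have $|\varphi(k)|\le C_0M^m(1+|k|/M)^r$ for all $k$, and
\[
|\Omega_\tau-\Omega_{\tau'}|\ge\big(|\tau|/M\big)^\rho\qquad\text{whenever }\tau\ne\tau'\text{ and }|\tau|\ge M.
\]
\item\label{A2} \textbf{The force.} We have $0<\sigma_k\le C_0|k|^{-3}$ for all $k$, and $\sigma_k\ge C_0^{-1}|k|^{-m}$ for $|k|\ge M$. The limits $\bar\sigma_k\triangleq\lim_{\gamma\to0}\sigma_k$ exist and are not all zero.
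\end{enumerate}
\end{Hypothesis}

Taking $\tau'=-\tau$ in \ref{A1} gives
\begin{equation}\label{Omega}
|\Omega_\tau|\ge\tfrac12\big(|\tau|/M\big)^\rho,\qquad|\tau|\ge M.
\end{equation}
Below $M$ there is no lower bound on the noise, and the amplitudes $\sigma_k$ may be arbitrarily small. If $M\to\infty$, the limiting force can be supported on any finite set of modes.

A \emph{solution} is an adapted process with paths in $C([0,\infty);\Hdiv^0)\cap L^\infty_{\rm loc}([0,\infty);\Hdiv^1)$ that satisfies \eqref{SE-k} for every $k$. The \emph{Galerkin system} of size $L$ is \eqref{SE-k} for $|k|\le L$, with $u_k=0$ for $|k|>L$.

\begin{Proposition}[\textbf{The invariant measure}]\label{Prop-IM}
Let Assumption \ref{Hypo} hold. For each $u_0\in\Hdiv^1$, the system \eqref{SE} has a pathwise unique global solution. The corresponding Markov semigroup has exactly one invariant probability measure $\mu_\gamma$ on $\Hdiv^1$. The invariant measures of the Galerkin systems converge weakly to $\mu_\gamma$ on $\Hdiv^0$ as $L\to\infty$.
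\end{Proposition}

\subsection{Examples of the Noise}

\begin{Example}[\textbf{One Brownian motion}]\label{Ex-single}
Let $\mathsf q$ be a real homogeneous polynomial on $\R^2$ of odd degree $r>20$. We claim that for almost every $\mathsf q$ there is $c\in(0,1]$ such that
\begin{equation}\label{Dioph}
|\ell_{\tau,\tau'}(\mathsf q)|\ge cR^{r-20}\quad\text{for all }\tau\ne\tau',\qquad\ell_{\tau,\tau'}(\mathsf q)\triangleq\sum_{k\in\tau}\mathsf q(k)-\sum_{k\in\tau'}\mathsf q(k),
\end{equation}
where $R\triangleq\max\{|\tau|,|\tau'|\}$.

To see this, assume $R=|\tau|$, take $k$ from \ref{F2}, and write $\hat k=k/|k|$. Consider the polynomial
\[
\mathsf q_*(x)\triangleq(x\cdot\hat k)^{r-i}\prod_l(x\times\hat l),
\]
where $l$ runs over the $i\le5$ legs of $\tau$ and $\tau'$ that are not parallel to $k$. Its coefficients are bounded in terms of $r$, it vanishes on these legs, and $|\mathsf q_*(\hat k)|\ge R^{-10}$. At most one leg $t\hat k$ of $\tau'$ is parallel to $k$; put $t=0$ if there is none. Then $\big|t-|k|\big|\ge1$, so
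\[
|\ell_{\tau,\tau'}(\mathsf q_*)|=|\mathsf q_*(\hat k)|\,\big||k|^r-t^r\big|\ge2^{1-r}R^{r-11}.
\]
Hence, within a fixed ball, the polynomials that violate \eqref{Dioph} for a given pair have measure at most $CcR^{-9}$. There are $O(2^{8j})$ pairs with $R\le2^j$. The total measure is therefore at most $Cc$, and the claim follows.

Now let $m\ge20$, $\theta>0$, $\gamma^\theta\le\kappa\le1$, and take the single multiplier $\varphi=\sqrt\kappa\,\mathsf q$. Then \ref{A1} holds with $\rho=r-20$ and $M=(c\sqrt\kappa)^{-1/\rho}$. The restrictions on $\rho$ and $M$ are met as soon as $r\ge20+50m\max\{2,\theta\}$.

This covers \eqref{SE-fixed}. If $u$ solves that system, then $\sqrt\Gamma\,u(\sqrt\Gamma\,t)$ solves \eqref{SE} with $\varsigma=0$, $\gamma=\Gamma^{3/2}$ and $\kappa=\gamma^{1/3}$.
\end{Example}

\begin{Example}[\textbf{Noise at small scales only}]\label{Ex-subgrid}
Let $1\le M\le\gamma^{-1/(100m)}$. For each mode $l$ with $|l|\ge M/2$, take one Brownian motion and the multiplier given by $\varphi_l(\pm l)=\pm(2|l|/M)^\rho$ and $\varphi_l=0$ elsewhere. Then \ref{A1} holds with $r=\rho$, by \ref{F2}. The equations for the modes $|k|<M/2$ contain no multiplicative noise at all.
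\end{Example}

\subsection{Main Results and Remarks}

We define
\[
\varepsilon\triangleq\sum_{k\in\Z_0^2}\bar\sigma_k^2,\qquad\varepsilon_1\triangleq\sum_{|k|=1}\bar\sigma_k^2,\qquad\eta\triangleq\sum_{k\in\Z_0^2}|k|^2\bar\sigma_k^2.
\]
In units of $\gamma$, these are the rates at which the force injects energy, energy into the first shell, and enstrophy. In the same units, the mean nonlinear fluxes of energy and enstrophy out of the disc $|k|\le K$ are
\[
\Pi^E_\gamma(K)\triangleq-\frac1\gamma\sum_{|k|\le K}\E_{\mu_\gamma}\B n_k,\qquad\Pi^Z_\gamma(K)\triangleq-\frac1\gamma\sum_{|k|\le K}|k|^2\,\E_{\mu_\gamma}\B n_k.
\]

\begin{Theorem}[\textbf{Condensation and the dual cascade}]\label{Thm}
Let Assumption \ref{Hypo} hold, and let $u$ have law $\mu_\gamma$. The following statements hold as $\gamma\to0$.
\begin{enumerate}[label={\bf(\arabic*)}]
\item\label{T1} \textbf{Condensation.} We have $\E\sum_{|k|>1}a_k|u_k|^2\to0$. In particular, the mean energy outside the first shell tends to zero.

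\item\label{T2} \textbf{The limit measure.} The measures $\mu_\gamma$ converge weakly on $\Hdiv^0$ to the law of the field $U$ in \eqref{condensate}, where $\xi$ is uniform on $\mathbb S^3$ and $\mathcal E$ is independent of $\xi$. If $\varepsilon_1>0$, then $\mathcal E$ has the Gamma law with shape $2\varepsilon/\varepsilon_1$ and scale $\varepsilon_1/4$. If $\varepsilon_1=0$, then $\mathcal E=\varepsilon/2$.

\item\label{T3} \textbf{Critical equipartition.} Let $\Lambda$ be a finite set of modes of length greater than one. Then the vector
\[
\bigg(\frac{(|k|^2-1)|u_k|^2}{\sum'_{l\in\Lambda}(|l|^2-1)|u_l|^2}\bigg)_{k\in\Lambda}
\]
is defined with probability tending to one, and converges in law to the uniform distribution on the unit simplex.

\item\label{T4} \textbf{The dual cascade.} For every $K\ge1$,
\[
\Pi_\gamma^E(K)\to-\sum_{|k|>K}\bar\sigma_k^2,\qquad\Pi_\gamma^Z(K)\to\sum_{|k|\le K}|k|^2\bar\sigma_k^2-\varepsilon.
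\]
\end{enumerate}
\end{Theorem}

\begin{Remark}
We comment on the meaning of the last two statements.
\begin{enumerate}[label={\bf(\alph*)}]
\item Suppose that the limiting force is supported in a band $k_-\le|k|\le k_+$ with $k_-$ large. For $1\le K<k_-$, the energy flux is $-\varepsilon$ and the enstrophy flux has modulus $\varepsilon\le\eta/k_-^2$. For $K\ge k_+$, the energy flux is zero and the enstrophy flux is $\eta-\varepsilon$. These are the two constant-flux ranges of \cite{Kr}.
\item The limit in \ref{T3} is the law obtained from independent complex Gaussian variables with variances proportional to $(|k|^2-1)^{-1}$. This is the endpoint $\alpha=-\beta$ of the equilibrium spectra $(\alpha+\beta|k|^2)^{-1}$ in \cite{Kr}.
\end{enumerate}
\end{Remark}

\section{Proof of Theorem \ref{Thm}}\label{Sec-proof}

Throughout this section $\gamma$ is small, and
\begin{equation}\label{N}
N\triangleq\gamma^{-1/(50m)},\qquad\text{so that}\qquad\gamma=N^{-50m},\qquad M\le C_0\sqrt N.
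\end{equation}
Constants implied by $\lesssim$ do not depend on $\gamma$, on $\varsigma$, or on the Galerkin size $L\ge N$.

\subsection{Entropy Production}

The generator of the Galerkin system is
\[
\mathscr L=\B+\frac12\sum_jX_j^2+\gamma\,\mathscr O,\qquad\mathscr O\triangleq{\sum_{|k|\le L}}'\Big(-a_ku_k\cdot\nabla_k+\frac{\sigma_k^2}4\Delta_k\Big).
\]
Here $\nabla_k$ and $\Delta_k$ act on $u_k\in\mathbb C\simeq\R^2$, and $X_j$ is the vector field $(\ii\varphi_j(k)u_k)_k$. The fields $\B$ and $X_j$ are divergence free and annihilate $E$ and $Z$. Moreover, $X_jn_k=0$.

By \ref{A2}, $\mathscr LZ^i\le\gamma(-2iZ^i+C_iZ^{i-1})$ for every integer $i\ge1$. Since $\mathscr L$ is elliptic, there is a unique invariant probability measure, and it has a smooth positive density $f$. In this subsection $\E$ and $\p$ refer to this measure. The inequality above and the identity $\E\mathscr LZ=0$ give
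\begin{equation}\label{moments}
\E Z^i\le C_i\quad(i\ge1),\qquad\E\sum_ka_k|k|^2n_k\lesssim1.
\end{equation}
The identities $\E\mathscr Ln_k=0$ and $\E\mathscr LE^{i+1}=0$ read
\begin{align}
\gamma^{-1}\E\B n_k&=2a_k\E n_k-\sigma_k^2,\label{balance}\\
2\,\E\Big[E^i\sum_ka_kn_k\Big]&=\E E^i\sum_k\sigma_k^2+2i\,\E\Big[E^{i-1}\sum_k\sigma_k^2n_k\Big],\qquad i\ge0,\label{E-moments}
\end{align}
where the sums run over $0<|k|\le L$. By \eqref{moments} and the Cauchy--Schwarz inequality,
\begin{equation}\label{tail}
\E\Big[E^i\sum_{|k|>K}a_kn_k\Big]\le\big(\E E^{2i}Z\big)^{1/2}\Big(\E\sum_{|k|>K}a_kn_k\Big)^{1/2}\le\frac{C_i}K.
\end{equation}
Proposition \ref{Prop-IM} now shows that \eqref{moments}--\eqref{tail} also hold for $\mu_\gamma$, with sums over $\Z^2_0$.

We introduce the Fisher informations
\[
\D\triangleq\sum_j\int\frac{|X_jf|^2}f,\qquad I_k\triangleq\int\frac{|\nabla_kf|^2}f.
\]

\begin{Lemma}[\textbf{Uniform bound on the entropy production}]\label{Lem-entropy}
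For all $L\ge N$,
\[
\D\lesssim\gamma N^4,\qquad{\sum_{|k|\le N}}'\sigma_k^2I_k\lesssim N^4.
\]
\end{Lemma}

\begin{proof}
\textbf{Step 1: The entropy balance.} For $b>1$, define $\Phi$ by $\Phi(0)=\Phi'(0)=0$ and $\Phi''(t)=t^{-1}\mathbf 1_{[1/b,b]}(t)$. Then $0\le\Phi(t)\le t\Phi'(t)\le C_bt$ and $t\Phi'(t)-\Phi(t)\le t$. Multiply the equation $\mathscr L^*f=0$ by $\Phi'(f)(1-\chi(Z/R))$ and integrate by parts. The contribution of $\B$ is zero, because $\B$ is divergence free and $\B Z=0$. Only $\mathscr O$ produces derivatives of the cut-off. These terms are bounded by $C_{b,L}\,\p(Z\ge R)$, and so they vanish as $R\to\infty$. We obtain
\[
\int\Phi''(f)\Big(\frac12\sum_j|X_jf|^2+\frac\gamma4{\sum}'\sigma_k^2|\nabla_kf|^2\Big)=2\gamma{\sum}'a_k\int\big(f\Phi'(f)-\Phi(f)\big)\le2\gamma{\sum}'a_k.
\]
Letting $b\to\infty$ gives
\begin{equation}\label{Fisher}
\frac12\D+\gamma{\sum_{|k|\le L}}'\Big(\frac{\sigma_k^2}4I_k-2a_k\Big)\le0.
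\end{equation}

\textbf{Step 2: The variance of the high modes.} The legs of a triad belong to three different modes, so
\[
\mathscr Lz_\tau=\B z_\tau-\Big(\frac12|\Omega_\tau|^2+\gamma\sum_{k\in\tau}a_k\Big)z_\tau.
\]
By \eqref{Bk}, $|\B z_\tau|\le3|\tau|\|u\|^4$. Stationarity, \eqref{Omega} and \eqref{moments} therefore yield
\[
|\E z_\tau|\lesssim|\tau|\,(M/|\tau|)^{2\rho},\qquad|\tau|\ge M.
\]
There are $O(R^2)$ triads with $\tau\ni k$ and $|\tau|\le R$, and each has $|\tau|\ge|k|$. Hence \eqref{Bn} gives $|\E\B n_k|\lesssim|k|^4(M/|k|)^{2\rho}$ for $|k|\ge M$. By \eqref{balance} and \ref{A2},
\begin{equation}\label{variance}
2a_k\E n_k=\sigma_k^2(1+\epsilon_k),\qquad|\epsilon_k|\lesssim\gamma^{-1}|k|^{4+2m}(M/|k|)^{2\rho},\qquad M\le|k|\le L.
\end{equation}

\textbf{Step 3: Cancellation of the trace.} We have $2=-\int u_k\cdot\nabla_kf\le(I_k\,\E n_k)^{1/2}$. Together with \eqref{variance}, this gives
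\[
\frac{\sigma_k^2}4I_k-2a_k\ge\frac{\sigma_k^2}{\E n_k}-2a_k=2a_k\Big(\frac1{1+\epsilon_k}-1\Big)\ge-2a_k|\epsilon_k|.
\]
By \eqref{N} and $\rho\ge100m$,
\[
\sum_{N<|k|\le L}a_k|\epsilon_k|\lesssim N^{50m}N^\rho\sum_{|k|>N}|k|^{6+2m-2\rho}\lesssim N^{52m+8-\rho}\le1.
\]
Thus the modes $|k|>N$ contribute at least $-C$ to the sum in \eqref{Fisher}. Since $\sum_{|k|\le N}a_k\lesssim N^4$, the lemma follows.
\end{proof}

We record two consequences. Let $G$ be a $C^1$ function with $X_jG=\ii\Omega_jG$ for all $j$ and some $\Omega\in\ell^2$. Then $\ii\Omega_j\E G=-\int GX_jf$, and so
\begin{equation}\label{phases}
|\Omega|\,|\E G|\le\big(\D\,\E|G|^2\big)^{1/2}\lesssim\sqrt\gamma\,N^2\big(\E|G|^2\big)^{1/2}.
\end{equation}
Next, the density of $\re u_k$ is bounded by $\int|\nabla_kf|\le I_k^{1/2}$. Therefore
\begin{equation}\label{small-ball}
\p(n_k<t)\lesssim N^2|k|^m\sqrt t,\qquad M\le|k|\le N,\quad t>0.
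\end{equation}
The event in \eqref{small-ball} is open, so this estimate also holds for $\mu_\gamma$.

\subsection{Detailed Balance of a Single Triad}

For a finite set $\Lambda$ of modes, $H\in C^2([0,\infty)^\Lambda)$ and $J\ge0$, let
\[
\|H\|_J\triangleq\sup_n\,(1+|n|)^{-J}\big(|H|+|\nabla H|+|\nabla^2H|\big)(n).
\]
We regard $H$ as a function of $u$ through $n=(n_k)_{k\in\Lambda}$.

\begin{Lemma}\label{Lem-triad}
Let $\Lambda$ consist of at most $C_1$ modes, each of length at most $C_1M$. Let $\tau=\{k,p,q\}$ be a triad with $|\tau|\ge M$ whose modes belong to $\Lambda$. Then
\[
\big|\E_{\mu_\gamma}D_\tau(n_kn_pn_qH)\big|\lesssim N^{-23m}\|H\|_J,
\]
where the implied constant may depend on $C_1$ and $J$.
\end{Lemma}

\begin{proof}
By Proposition \ref{Prop-IM} and \eqref{moments}, it suffices to treat the Galerkin system. Put $h\triangleq H\re z_\tau$. Since $X_jH=0$, stationarity gives
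\[
\E\B h=\tfrac12|\Omega_\tau|^2\,\E h-\gamma\,\E\mathscr Oh.
\]
By \ref{A1}, $|\Omega_\tau|\lesssim M^m$. We apply \eqref{phases} to $G=Hz_\tau$ and use \eqref{moments}. This gives
\begin{equation}\label{Bh}
|\E\B h|\lesssim\big(\sqrt\gamma\,N^2M^m+\gamma M^2\big)\|H\|_J.
\end{equation}

We now expand $\B h$. For $l\in\tau$, let $z_{\tau\setminus l}$ be the product of the coefficients of the other two legs. By \eqref{Bk} and \eqref{Bn},
\begin{equation}\label{expand}
\B h=\re\sum_{l\in\tau}\sum_{\tau'\ni l}c_l^{\tau'}H\,z_{\tau\setminus l}\,\overline{z_{\tau'\setminus l}}
+\re{\sum_{l\in\Lambda}}'\sum_{\tau'\ni l}c_l^{\tau'}\frac{\partial H}{\partial n_l}\big(z_\tau\overline{z_{\tau'}}+z_\tau\overline{z_{-\tau'}}\big).
\end{equation}
Each monomial term $G$ here satisfies $X_jG=\ii(\Omega_\tau-\Omega_{\tau''})_jG$, where $\tau''=\pm\tau'$ is the triad under the conjugation bar. The terms with $\tau''=\tau$ add up to
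\[
H\big(c_k^\tau n_pn_q+c_p^\tau n_kn_q+c_q^\tau n_kn_p\big)+n_kn_pn_q\,D_\tau H=D_\tau(n_kn_pn_qH).
\]
For every other term, \ref{A1} gives $|\Omega_\tau-\Omega_{\tau''}|\ge\max\{1,(|\tau'|/M)^\rho\}$. Also $|c_l^{\tau'}|\le2|l|\lesssim M$. By \eqref{phases} and \eqref{moments}, the expectation of the sum of these terms is bounded by a constant times
\[
\sqrt\gamma\,N^2M\,\|H\|_J\,\max_{l\in\Lambda}\sum_{\tau'\ni l}\min\big\{1,(M/|\tau'|)^\rho\big\}\lesssim\sqrt\gamma\,N^2M^3\|H\|_J.
\]
We combine this with \eqref{Bh}. Since $m\ge3$, all three errors are bounded by a constant times $N^{-25m+2+m/2}\|H\|_J\le N^{-23m}\|H\|_J$.
\end{proof}

\subsection{Local Equilibrium of the Low Modes}

From now on $\E$ and $\p$ refer to $\mu_\gamma$. Constants may depend on a fixed finite set $\Lambda$ of modes.

\begin{Lemma}[\textbf{Parallelogram identity}]\label{Lem-span}
Let $\Lambda$ contain $e_1$, $e_2$ and $e_1+e_2$. For each $M\ge1$ there is a family $\mathscr T$ of at most $4|\Lambda|$ triads with the following properties.
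\begin{enumerate}[label={\bf(\arabic*)}]
\item Each $\tau\in\mathscr T$ has one leg in $\Lambda$. Its other two legs lie outside $\Lambda$ and have different lengths, both in $[M,CM]$. Every mode of $\Lambda$ occurs in some $\tau\in\mathscr T$.
\item Every conservative vector $v$ supported on $\Lambda$ can be written as
\[
v=\sum_{\tau\in\mathscr T}\alpha_\tau c^\tau,\qquad|\alpha_\tau|\lesssim M^8|v|.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
We use the pair $(a,b)=(e_1+e_2,e_2)$, and the pairs $(a,b)=(e_1,k)$ with $k\in\Lambda$ and $|k|>1$. In each of them $|a|\ne|b|$. Given $p\in\Z^2$, put
\[
p_1\triangleq p,\qquad p_2\triangleq p+a,\qquad p_3\triangleq p+a+b,\qquad p_4\triangleq p+b.
\]
We attach to $(a,b)$ the four triples
\begin{equation}\label{four}
\{a,p_1,-p_2\},\qquad\{b,p_2,-p_3\},\qquad\{a,p_4,-p_3\},\qquad\{b,p_1,-p_4\}.
\end{equation}
Let $d^\tau$ be the integer vector obtained from $c^\tau$ by removing the prefactor in \eqref{ck}. Write $A_i\triangleq|p_i|^2-|a|^2$ and $B_i\triangleq|p_i|^2-|b|^2$. Up to the signs of the rows, the entries of the four vectors $d^\tau$ at $p_1,\dots,p_4$ form the matrix
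\[
\begin{pmatrix}A_2&-A_1&0&0\\0&B_3&-B_2&0\\0&0&A_4&-A_3\\-B_4&0&0&B_1\end{pmatrix},\qquad\text{with determinant}\quad\mathcal P(p)=B_1A_2B_3A_4-A_1B_2A_3B_4.
\]
The polynomial $\mathcal P$ is not identically zero. Indeed, on the circle $|p|=|a|$ in $\R^2$ the second product vanishes and $B_1=|a|^2-|b|^2\ne0$. The factors $A_2,B_3,A_4$ vanish only on circles with other centers.

Multiply the polynomials $\mathcal P$ of all pairs by the non-zero linear functions of $p$ whose vanishing means that a triple in \eqref{four} is collinear, or that its last two entries have equal lengths. The result is a non-zero polynomial that depends only on $\Lambda$. It cannot vanish at all lattice points of a square whose side exceeds its degree by at least one. Hence, for a large constant $C$, there is $p\in\Z^2\cap[M+C,M+2C]^2$ at which it does not vanish. We fix this $p$, and let $\mathscr T$ consist of all the triads \eqref{four}. Property {\bf(1)} holds, and for each pair the points $p_1,\dots,p_4$ belong to four different modes outside $\Lambda$.

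For a pair $(a,b)$, let $w^{a,b}$ be the conservative vector supported on $\{a,b,p\}$ whose entry at $b$ is $1$. Its entries are bounded. Since $\mathcal P(p)\ne0$, a combination of the four vectors $d^\tau$ agrees with $w^{a,b}$ at $p_1,\dots,p_4$. By \ref{F1}, this combination equals $w^{a,b}$. The matrix has entries of size $O(M^2)$ and a non-zero integer determinant, so Cramer's rule bounds the coefficients by $CM^6$. The prefactors in \eqref{ck} have modulus at least $cM^{-2}$. Thus $w^{a,b}$ is a combination of the $c^\tau$ with coefficients $O(M^8)$.

Finally, subtract from $v$ a multiple of $w^{e_1+e_2,e_2}$ to remove its entry at $e_2$. Then subtract multiples of the $w^{e_1,k}$ to remove its entries at the modes $k\in\Lambda$ with $|k|>1$. All these multiples are $O(|v|)$. The remainder is conservative and supported on $\{e_1,p\}$, so it is zero by \ref{F1}.
\end{proof}

Let $\Lambda'\supset\Lambda$ be the set of modes that occur in $\mathscr T$, and put $\delta\triangleq N^{-7-m}$. The next lemma shows that the low modes are populated, however weakly they are forced.

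\begin{Lemma}\label{Lem-small}
We have $\p\big(\min_{k\in\Lambda'}n_k\le2\delta\big)\lesssim N^{-1/2}$.
\end{Lemma}

\begin{proof}
Put $\delta_1\triangleq N^{-5-m}$. By \eqref{small-ball} and \eqref{N},
\begin{equation}\label{high-small}
\p(n_p\le2\delta_1)\lesssim N^{-1/2},\qquad p\in\Lambda'\setminus\Lambda.
\end{equation}
Now let $k\in\Lambda$, and choose $\tau=\{k,p,q\}\in\mathscr T$. Since $|p|\ne|q|$, we have $|c_k^\tau|\gtrsim M^{-2}$. Let $\psi$ be smooth and non-decreasing, with $\psi(t)=t$ on $[0,2]$ and $\psi$ constant on $[3,\infty)$. Define
\[
G\triangleq\delta\,\psi(n_k/\delta)\,\chi(n_p/\delta_1)\,\chi(n_q/\delta_1).
\]
The function $H\triangleq G/(n_kn_pn_q)$ is smooth up to the boundary, and $\|H\|_0\lesssim\delta^{-4}$. Moreover,
\[
D_\tau G=c_k^\tau\,\psi'(n_k/\delta)\,\chi(n_p/\delta_1)\,\chi(n_q/\delta_1)+O(M\delta/\delta_1).
\]
Since $\psi'\ge\mathbf 1_{[0,2]}$, Lemma \ref{Lem-triad} gives
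\[
\p\big(n_k\le2\delta,\ n_p>2\delta_1,\ n_q>2\delta_1\big)\lesssim M^2N^{-23m}\delta^{-4}+M^3N^{-2}\lesssim N^{-1/2}.
\]
Together with \eqref{high-small}, this proves the lemma.
\end{proof}

\begin{Proposition}[\textbf{Local equilibrium}]\label{Prop-eq}
Let $\Lambda$ be a finite set of modes, and let $v\ne0$ be a conservative vector supported on $\Lambda$. Suppose that $g\in C^2((0,\infty)^\Lambda)$ satisfies, for some $C$ and $J$,
\begin{equation}\label{test}
\frac{|g(n)|}{\min_{k:\,v_k\ne0}n_k}+|\nabla g(n)|+|\nabla^2g(n)|\min_{k\in\Lambda}n_k\le C(1+|n|)^J.
\end{equation}
Extend $D_vg$ by zero to the boundary of the orthant. Then $\E D_vg\to0$ as $\gamma\to0$.
\end{Proposition}

\begin{proof}
After enlarging $\Lambda$, we may apply Lemma \ref{Lem-span}. Put $\chi_\delta\triangleq\prod_{k\in\Lambda'}\chi(n_k/\delta)$. For $\tau=\{k,p,q\}\in\mathscr T$, the function $H=g\chi_\delta/(n_kn_pn_q)$ satisfies $\|H\|_{J+1}\lesssim\delta^{-5}$. Since $D_v=\sum_\tau\alpha_\tau D_\tau$, Lemma \ref{Lem-triad} yields
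\[
\big|\E D_v(g\chi_\delta)\big|\lesssim M^8N^{-23m}\delta^{-5}\lesssim N^{39-18m}\le N^{-15}.
\]
The operator $D_v$ differentiates only the factors $\chi(n_k/\delta)$ with $v_k\ne0$. Where the derivative of such a factor is not zero, \eqref{test} gives $|g|\lesssim\delta(1+|n|)^J$. Hence
\[
\big|D_v(g\chi_\delta)-D_vg\big|\lesssim(1+|n|)^J\,\mathbf 1_{\{\min_{\Lambda'}n_k\le2\delta\}}.
\]
By Lemma \ref{Lem-small} and \eqref{moments}, the right-hand side has expectation $O(N^{-1/4})$.
\end{proof}

\subsection{Concluding the Proof of Theorem \ref{Thm}}

We write $\mathbf 1_k$ for the indicator of the mode $k$, and abbreviate $n_1\triangleq n_{e_1}$ and $n_2\triangleq n_{e_2}$. By Lemma \ref{Lem-small}, $\p(n_k=0)\to0$ for each fixed $k$. In view of \eqref{moments}, these events do not affect the limits below.

\paragraph{Step 1: Condensation.}
Let $|l|>|k|>1$. Put
\[
\beta\triangleq\frac{|k|^2-1}{|l|^2-1}\in(0,1),\qquad\alpha\triangleq1-\beta,\qquad v\triangleq\alpha\mathbf 1_{e_1}-\mathbf 1_k+\beta\mathbf 1_l.
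\]
The vector $v$ is conservative. The function $s\triangleq(\alpha/n_1+\beta/n_l)^{-1}$ satisfies
\[
s\le\frac{n_l}\beta,\qquad D_vs=s^2\Big(\frac{\alpha^2}{n_1^2}+\frac{\beta^2}{n_l^2}\Big)\ge\frac12.
\]
The function $g\triangleq n_ks$ obeys \eqref{test}, and $D_vg\ge n_k/2-n_l/\beta$. Proposition \ref{Prop-eq} therefore gives
\[
(|k|^2-1)\,\E n_k\le2|l|^2\,\E n_l+o(1).
\]
We average this inequality over $S$ different choices of $l$ and use $\E Z\lesssim1$. It follows that $\limsup_{\gamma\to0}\E n_k\le C/S$, with $C$ independent of $S$. Since $S$ is arbitrary, $\E n_k\to0$. Together with \eqref{tail}, this proves \ref{T1}.

\paragraph{Step 2: The Limit Measure.}
By \eqref{moments}, the family $\{\mu_\gamma\}$ is tight on $\Hdiv^0$, and polynomial moments pass to the limit. Let $\mu$ be a limit point. By Step 1 it is carried by the first shell, where $E=2(n_1+n_2)$.

Let $m_{i,j}\triangleq\E_\mu n_1^in_2^j$. Proposition \ref{Prop-eq} with $v=\mathbf 1_{e_1}-\mathbf 1_{e_2}$ and $g=n_1^{i+1}n_2^{j+1}$ gives
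\[
(i+1)\,m_{i,j+1}=(j+1)\,m_{i+1,j}.
\]
Thus $m_{i,j}/(i!\,j!)$ depends only on $i+j$. The binomial theorem then yields
\begin{equation}\label{mij}
m_{i,j}=\frac{i!\,j!}{(i+j+1)!}\;\E_\mu(E/2)^{i+j}.
\end{equation}
In particular $m_{i,j}=m_{j,i}$, so $\E_\mu[E^{i-1}n_1]=\E_\mu[E^{i-1}n_2]=\frac14\E_\mu E^i$ for $i\ge1$. We pass to the limit in \eqref{E-moments}, using \eqref{tail}, Step 1, and the fact that $a_k=1$ for $|k|=1$. This gives
\begin{equation}\label{recursion}
\E_\mu E^{i+1}=\Big(\frac\varepsilon2+\frac{i\,\varepsilon_1}4\Big)\E_\mu E^i,\qquad i\ge0.
\end{equation}
By \eqref{mij} and \eqref{recursion}, $(n_1,n_2)$ has the same moments as $\frac12\mathcal E\,(\Theta,1-\Theta)$, where $\mathcal E$ is as in \ref{T2} and $\Theta$ is independent of $\mathcal E$ and uniform on $[0,1]$. This law has an exponential moment, so it is determined by its moments.

The equation is translation invariant in law and $\mu_\gamma$ is unique. Hence $\mu_\gamma$ and $\mu$ are translation invariant. Under $\mu$, the phases of $u_{e_1}$ and $u_{e_2}$ are therefore uniform, independent of each other and independent of the moduli. A uniform point of $\mathbb S^3\subset\mathbb C^2$ has exactly such phases, and its squared moduli have the law of $(\Theta,1-\Theta)$. Thus $\mu$ is the law of \eqref{condensate}, which proves \ref{T2}.

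\paragraph{Step 3: Critical Equipartition.}
For $k\in\Lambda$, put $y_k\triangleq(|k|^2-1)n_k$, $Y\triangleq\sum'_{k\in\Lambda}y_k$ and $x_k\triangleq y_k/Y$. Given different modes $k,l\in\Lambda$, let
\[
v\triangleq\frac{\mathbf 1_k-\mathbf 1_{e_1}}{|k|^2-1}-\frac{\mathbf 1_l-\mathbf 1_{e_1}}{|l|^2-1}.
\]
This vector is conservative, and $D_vY=0$. For a multi-index $\alpha\in\mathbb N_0^\Lambda$ and a number $\iota>0$, the function
\[
g\triangleq Y\,x_kx_l\,x^\alpha\,\frac{n_1}{n_1+\iota}
\]
satisfies \eqref{test} on $\Lambda\cup\{e_1\}$, and
\[
D_vg=\frac{n_1}{n_1+\iota}\big[(\alpha_k+1)x_l-(\alpha_l+1)x_k\big]x^\alpha+O(Y/\iota).
\]
By Step 1, $\E Y\to0$. By Step 2, $n_1>0$ almost surely under the limit measure. We apply Proposition \ref{Prop-eq} and then let $\iota\to0$. The moments $m(\alpha)$ of any limit law of $x$ are found to satisfy
\[
(\alpha_k+1)\,m(\alpha+\mathbf 1_l)=(\alpha_l+1)\,m(\alpha+\mathbf 1_k).
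\]
Hence $m(\alpha)/\alpha!$ depends only on $\sum'\alpha_k$. Since $\sum'x_k=1$, this determines all the moments, and they are those of the uniform distribution on the simplex. This proves \ref{T3}.

\paragraph{Step 4: The Fluxes.}
By \eqref{balance},
\[
\Pi_\gamma^E(K)=\sum_{|k|\le K}\big(\sigma_k^2-2a_k\E n_k\big),\qquad\Pi_\gamma^Z(K)=\sum_{|k|\le K}|k|^2\big(\sigma_k^2-2a_k\E n_k\big).
\]
By Step 1, $a_k\E n_k\to0$ for $|k|>1$. By \eqref{recursion} with $i=0$, $2\sum_{|k|=1}\E n_k\to\varepsilon$. This gives \ref{T4} and completes the proof. \qed

\section{Discussion on Extensions and Open Problems}\label{Sec-open}

\subsection{The Order of the Noise}

The order required in Assumption \ref{Hypo} is very large, and we have not tried to optimize it. Some growth of the symbol is essential to the method. It slows the transfer of enstrophy at high wavenumbers, so that only $O(N^2)$ modes are out of linear balance, and these have time to equilibrate before the damping acts. The two cascades in Theorem \ref{Thm} therefore run through a state that is close to thermal equilibrium. We make no claim about the $k^{-5/3}$ and $k^{-3}$ spectra, and Problem \ref{Problem} remains open for $\Q_j=0$ and for noise of low order.

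\subsection{Degenerate Forces}

For $|k|<M$, the positivity of $\sigma_k$ is used only for the ellipticity of the Galerkin systems and for the uniqueness of $\mu_\gamma$. No estimate in Section \ref{Sec-proof} uses a lower bound on these amplitudes. For $|k|\ge M$, the polynomial lower bound is used in \eqref{variance} and \eqref{small-ball}. We do not know whether Theorem \ref{Thm} holds when the force acts on a fixed finite set of modes for every $\gamma$.

\appendix

\section{Well-posedness and Unique Ergodicity}\label{Sec-app}

In this appendix $\gamma$ is fixed, and constants may depend on all the parameters. Let $P_R$ be the projection onto the modes $|k|\le R$. We write the argument for $\gamma\le1$. For larger $\gamma$, it applies with the damping rate bounded below by $1$.

\begin{Lemma}\label{Lem-stability}
There is $R_0$ such that the following holds for $R\ge R_0$ and $\lambda\in\{0,R^4\}$. Let $u$ solve \eqref{SE}. Let $u'$ solve \eqref{SE} with the same noise and with the additional drift $\lambda P_Rw$, where $w\triangleq u-u'$. Then, until the first time at which $\|u\|+\|u'\|\ge R$, there are a continuous process $V$ and a martingale $\mathcal M$ such that $\big|V-\|w\|^2\big|\le\frac\gamma8\|w\|^2$ and
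\[
{\rm d}V\le CR^3V\dd t+{\rm d}\mathcal M\quad\text{if }\lambda=0,\qquad{\rm d}V\le-\tfrac53\gamma V\dd t+{\rm d}\mathcal M\quad\text{if }\lambda=R^4.
\]
\end{Lemma}

\begin{proof}
The additive noise cancels in $w$, and the multiplicative noise preserves each $|w_k|$. We use the usual identity $\langle B(u)-B(u'),w\rangle=-\langle B(w),u\rangle$ and obtain
\begin{equation}\label{w}
\frac{\rm d}{{\rm d}t}\|w\|^2\le-2\gamma\|w\|^2-2\lambda\|P_Rw\|^2-2\sum_\tau\sum_{k\in\tau}c_k^\tau\,y_{\tau,k},\qquad y_{\tau,k}\triangleq u_kw_pw_q,
\end{equation}
where $\tau=\{k,p,q\}$. The sums converge absolutely, because $|c_k^\tau|\le2|k|$ and $H^1\hookrightarrow L^4$. By \eqref{Bk}, the triads with $|\tau|\le R$ contribute at most $CR^2\|u\|\|P_Rw\|^2\le CR^3\|P_Rw\|^2$. We remove the other triads by setting
\[
V\triangleq\|w\|^2-4\sum_{|\tau|>R}\sum_{k\in\tau}\frac{c_k^\tau}{|\Omega_\tau|^2}\,y_{\tau,k}.
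\]
We have $|B_p(u)-B_p(u')|\le|p|(\|u\|+\|u'\|)\|w\|$. For $|\tau|>R$, It\^o's formula therefore gives
\[
{\rm d}y_{\tau,k}=\Big(-\frac12|\Omega_\tau|^2y_{\tau,k}+O\big(|\tau|^5\|w\|^2\big)\Big)\dd t+\ii y_{\tau,k}\,\Omega_\tau\cdot{\rm d}W+\sqrt\gamma\,\sigma_kw_pw_q\dd\beta_k.
\]
In ${\rm d}V$, the first term cancels the triads $|\tau|>R$ in \eqref{w}. There are $O(S^4)$ triads with $|\tau|\le S$. By \eqref{Omega}, the series of martingales converges, and both $V-\|w\|^2$ and the remaining drift are bounded by $CR^{10-2\rho}\|w\|^2$. For large $R$, this is at most $\frac\gamma8\|w\|^2$, and $2R^4\ge CR^3$. The two inequalities follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop-IM}]
\textbf{Step 1: Well-posedness.} The nonlinearity and the multiplicative noise conserve $Z$. It\^o's formula and the Burkholder--Davis--Gundy inequality therefore bound $\E\sup_{[t,t+1]}Z^i$ for the Galerkin solutions, uniformly in $t$ and $L$, for every $i\ge1$. This holds for solutions starting from $P_Lu_0$ and for stationary solutions. By \eqref{SE-k} and \eqref{Bk}, each coefficient is tight in $C([0,T];\mathbb C)$. Hence the solutions are tight in $C([0,T];\Hdiv^0)$. Each $B_k$ is continuous on $\Hdiv^0$, so every limit point is a probabilistically weak solution.

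Lemma \ref{Lem-stability} with $\lambda=0$ and $R\to\infty$ gives pathwise uniqueness. By the Yamada--Watanabe theorem \cite{Kurtz}, weak existence and pathwise uniqueness imply strong existence and uniqueness in law. The Markov property follows in the usual way. Moreover, every limit point of the Galerkin invariant measures is the marginal of a stationary solution, and hence is an invariant measure on $\Hdiv^1$. It remains to show that there is only one invariant measure.

\textbf{Step 2: An asymptotic coupling.} Fix $u_0,u_0'\in\Hdiv^1$ and a large $R_*$, and put $R_j\triangleq(j+1)R_*$. On $[j,j+1)$ we add the drift $R_j^4P_{R_j}w$ to the equation for $u'$. The coupled system is solved as in Step 1. Let $T$ be the first time at which $\|u(t)\|+\|u'(t)\|\ge R_{\lfloor t\rfloor}$. Since
\[
\frac{1+\gamma/8}{1-\gamma/8}\,{\rm e}^{-5\gamma/3}\le{\rm e}^{-\gamma},
\]
Lemma \ref{Lem-stability} yields
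\begin{equation}\label{decay}
\E\big[\|w(t)\|^2\mathbf 1_{\{t<T\}}\big]\le2{\rm e}^{-\gamma t}\|w(0)\|^2.
\end{equation}
If $T\in[j,j+1)$, then $\|u(T)\|\ge R_j/3$ or $\|w(T)\|\ge R_j/3$. By the moment bound in Step 1 and the maximal inequality for the supermartingale $V$, this has probability at most $CR_j^{-2}$, with $C$ independent of $R_*$. We fix $R_*$ such that $\p(T<\infty)\le1/4$.

The added drift is a shift of the Brownian motions $\beta_k$. Its cost up to time $T$ is a constant times
\[
\int_0^TR_{\lfloor t\rfloor}^8\sum_{|k|\le R_{\lfloor t\rfloor}}\sigma_k^{-2}|w_k(t)|^2\dd t.
\]
This has finite expectation, by \ref{A2} and \eqref{decay}. We switch the drift off at time $T$, or earlier if the accumulated cost exceeds four times this expectation. By Girsanov's theorem and uniqueness in law, the law of $u'$ is then equivalent to that of the solution of \eqref{SE} starting from $u_0'$. With probability at least $1/2$ the drift is never switched off. On this event, \eqref{decay} shows that $\|w(j)\|\to0$ almost surely.

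\textbf{Step 3: Uniqueness.} Let $\mu$ and $\mu'$ be ergodic invariant measures of the time-one transition kernel. Fix a countable measure-determining family of bounded functions on $\Hdiv^1$ that are Lipschitz for the $L^2$ norm. By Birkhoff's theorem, there are $u_0$ and $u_0'$ such that the time averages of these functions, along the solutions starting from $u_0$ and $u_0'$, converge almost surely to their integrals against $\mu$ and $\mu'$, respectively. By Step 2, the two limits agree with positive probability. Hence $\mu=\mu'$, and the ergodic decomposition completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMM} A. Agazzi, J. C. Mattingly and O. Melikechi, Random splitting of fluid models: unique ergodicity and convergence, \emph{Comm. Math. Phys.} 401 (2023).

\bibitem{BIT} A. V. Babin, A. A. Ilyin and E. S. Titi, On the regularization mechanism for the periodic Korteweg--de Vries equation, \emph{Comm. Pure Appl. Math.} 64 (2011).

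\bibitem{BFZ} R. Bai, C. Feng and H. Zhao, Exponential mixing for 2D stochastic damped Euler equation driven by bounded noise, arXiv:2606.29352.

\bibitem{BBPS} J. Bedrossian, A. Blumenthal and S. Punshon-Smith, A regularity method for lower bounds on the Lyapunov exponent for stochastic differential equations, \emph{Invent. Math.} 227 (2022).

\bibitem{BCPW} J. Bedrossian, M. Coti Zelati, S. Punshon-Smith and F. Weber, Sufficient conditions for dual cascade flux laws in the stochastic 2d Navier--Stokes equations, \emph{Arch. Ration. Mech. Anal.} 237 (2020).

\bibitem{BF} H. Bessaih and B. Ferrario, Invariant measures for stochastic damped 2D Euler equations, \emph{Comm. Math. Phys.} 377 (2020).

\bibitem{BS} F. Bouchet and E. Simonnet, Random changes of flow topology in two-dimensional and geophysical turbulence, \emph{Phys. Rev. Lett.} 102 (2009).

\bibitem{CCKL} M. Chertkov, C. Connaughton, I. Kolokolov and V. Lebedev, Dynamics of energy condensation in two-dimensional turbulence, \emph{Phys. Rev. Lett.} 99 (2007).

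\bibitem{CG} K. Chouk and M. Gubinelli, Nonlinear PDEs with modulated dispersion I: Nonlinear Schr\"odinger equations, \emph{Comm. Partial Differential Equations} 40 (2015).

\bibitem{EHS} T. Elgindi, W. Hu and V. \v Sver\'ak, On 2d incompressible Euler equations with partial damping, \emph{Comm. Math. Phys.} 355 (2017).

\bibitem{FFL} J. Fritz, T. Funaki and J. L. Lebowitz, Stationary states of random Hamiltonian systems, \emph{Probab. Theory Related Fields} 99 (1994).

\bibitem{GMR} N. Glatt-Holtz, J. C. Mattingly and G. Richards, On unique ergodicity in nonlinear stochastic partial differential equations, \emph{J. Stat. Phys.} 166 (2017).

\bibitem{GSV} N. Glatt-Holtz, V. \v Sver\'ak and V. Vicol, On inviscid limits for the stochastic Navier--Stokes equations and related models, \emph{Arch. Ration. Mech. Anal.} 217 (2015).

\bibitem{GPV} M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, Nonlinear diffusion limit for a system with nearest neighbor interactions, \emph{Comm. Math. Phys.} 118 (1988).

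\bibitem{HMS} M. Hairer, J. C. Mattingly and M. Scheutzow, Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations, \emph{Probab. Theory Related Fields} 149 (2011).

\bibitem{KTW} K. H. Karlsen, H. Tang and F.-Y. Wang, Stochastic Euler equations with pseudo-differential noise: continuous and discontinuous perturbations in compressible and incompressible flows, arXiv:2605.16963.

\bibitem{Kr} R. H. Kraichnan, Inertial ranges in two-dimensional turbulence, \emph{Phys. Fluids} 10 (1967).

\bibitem{Ku} S. B. Kuksin, The Eulerian limit for 2D statistical hydrodynamics, \emph{J. Stat. Phys.} 115 (2004).

\bibitem{KS} S. Kuksin and A. Shirikyan, \emph{Mathematics of Two-Dimensional Turbulence}, Cambridge University Press, 2012.

\bibitem{Kurtz} T. G. Kurtz, Weak and strong solutions of general stochastic models, \emph{Electron. Commun. Probab.} 19 (2014).

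\bibitem{OVY} S. Olla, S. R. S. Varadhan and H.-T. Yau, Hydrodynamical limit for a Hamiltonian system with weak noise, \emph{Comm. Math. Phys.} 155 (1993).

\bibitem{SW} A.-S. Sznitman and K. Widmayer, Inviscid limit and an effective energy-enstrophy diffusion process, preprint.

\end{thebibliography}

\end{document}
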